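\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcounter{para}[section]
\renewcommand{\thepara}{\arabic{section}.\arabic{para}}
\newcommand{\neu}[1]{\par\bigskip\refstepcounter{para}\label{#1}\noindent{\bf(\thepara)}\qquad}
\newcommand{\zit}[1]{(\ref{#1})}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1:}\ }
\newcommand{\qed}{\hspace*{\fill}$\Box$\par}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Dtf}{\cD^{\mathrm{tf}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\add}{add}

\begin{document}
\title{Tilting Sheaves on Quiver Moduli with Two Positive Vertices}
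\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cM$ be the fine moduli space of representations of a quiver without
oriented cycles with respect to the canonical weight. Assume that this weight
is positive at no more than two vertices, both of dimension one. We prove that
$\cM$ carries a torsion free tilting sheaf. Under a further numerical
condition, this sheaf can be chosen to contain the universal bundle as a direct
summand, as predicted by Schofield. Both results come from a general theorem
which produces tilting sheaves at the end of a transversal chain of standard
flips of any length.
\end{abstract}

\section{Introduction}

\neu{Int-1}
We work over an algebraically closed field $k$ of characteristic zero. Let $Q$
be a finite quiver without oriented cycles, and let $d$ be a dimension vector
with positive entries. An arrow $\alpha$ points from $s(\alpha)$ to
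$t(\alpha)$. A weight is a linear form $\theta$ on dimension vectors with
$\theta(d)=0$. A representation of dimension $d$ is $\theta$-stable if $\theta$
is negative on its proper non-zero subrepresentations, cf.\ \cite{Ki}. With
$\langle\,,\rangle$ denoting the Euler form, the {\em canonical weight} is
$\theta^c=\langle d,-\rangle-\langle-,d\rangle$, that is
\[
\theta^c_v=\sum_{s(\alpha)=v}d_{t(\alpha)}-\sum_{t(\alpha)=v}d_{s(\alpha)} .
\]
We suppose that $\theta^c$ is in general position, meaning that semistable
representations exist and that all of them are stable. For indivisible $d$,
their moduli space $\cM$ is smooth and projective and has a universal bundle
$\cU=\bigoplus_v\cU_v$. It is a Fano variety if the unstable locus has
codimension at least two (\cite{AH}, \cite{FRS}).

A coherent sheaf $T$ on a smooth projective variety $X$ is a {\em tilting
sheaf} if $\Ext^l(T,T)=0$ for $l>0$ and if $T$ generates
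$\cD(X):=\cD^b(\mathrm{Coh}\,X)$ as a thick subcategory. Then $\End(T)$ has
finite global dimension, and $\cD(X)\simeq\cD^b(\mbox{mod--}\End(T))$, see
\cite{HV}. Altmann and Hille \cite{AH} proved that $\cU$ has no higher
self-extensions if $d=(1,\dots,1)$, and they raised the problem of enlarging
$\cU$ to a tilting bundle. For arbitrary $d$, Schofield has conjectured that
$\cU$ is a direct summand of a tilting object, cf.\ \cite{BBFPR}.

\neu{Int-2}
If the weight is positive at a single vertex, and if this vertex has dimension
one, then $\cM$ is a tower of Grassmann bundles. Here the problem was solved by
Craw \cite{Cr}. With a second positive vertex the tower structure is lost, and
$\cM$ may be separated from a tower by exponentially many flips, see
\zit{Mod-6}. This is the case we treat.

\head{Theorem}
{\em Let $p\neq q$ be vertices with $d_p=d_q=1$, and assume that
$\theta^c_v\leq0$ for all other vertices $v$.
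\begin{itemize}
\item[(1)] There is a torsion free tilting sheaf on $\cM$. In particular, $\cM$
is derived equivalent to a finite-dimensional algebra.
\item[(2)] Assume in addition that $\sum_{t(\alpha)=q}d_{s(\alpha)}\geq2$ and
that, for each vertex $v$, at least $2d_v-2$ arrows point from $p$ to $v$. Then
there is a torsion free sheaf $\overline{\cU}$ such that
$\cU\oplus\overline{\cU}$ is a tilting sheaf.
\end{itemize}}

There is no bound on the number of vertices, on the remaining dimensions, or on
the dimension and the Picard number of $\cM$. For $d=(1,\dots,1)$, which is the
toric situation of \cite{AH}, the condition in (2) just says that at least two
arrows end at $q$. Passing to the opposite quiver shows that (1) also holds
with the inequality reversed.

\neu{Int-3}
Moving weight from $q$ to $p$ connects $\cM$ with a tower of Grassmann bundles
by standard flips. In \S\ref{Mod} we show that this chain is {\em transversal}:
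the fibre product of the graphs of the flips is smooth, and the exceptional
divisors cross normally on it. The main step is the following result, which
does not involve quivers. It is proved in \zit{Til-6}.

\head{Theorem}
{\em Let $X_0,\dots,X_m$ be a transversal chain of standard flips in the sense
of \zit{Mod-1}. If $X_0$ and the centres of all flips have tilting bundles,
then $X_m$ has a torsion free tilting sheaf.}
\medskip

This is not proved one flip at a time. The functor
$\cD(X_{i-1})\to\cD(X_i)$ does not preserve vector bundles, and it may turn
sheaves into complexes. We therefore estimate every new generator directly on
$X_m$, by a vanishing theorem on the fibre product. Finally, in \S\ref{Uni} we
find a twist of the universal bundle which passes unchanged through all flips.

\neu{Int-4}
The vanishing theorem of \cite{AH} was extended to higher dimension vectors in
\cite{BBFPR}; see also \cite{BP}. Less is known about tilting objects. Besides
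\cite{Cr} and its toric predecessor \cite{Hi}, we mention the strong
exceptional sequences on certain quotients by groups of rank two \cite{HK} and
on centrally symmetric toric Fano varieties (\cite{CT}, \cite{BDM}). Some of
these spaces are covered by Theorem \zit{Int-2}, and for them the cited results
are more precise than ours. All rational surfaces have tilting bundles
\cite{HP}, but line bundles do not suffice even on toric Fano varieties
\cite{Ef}.

Closest to Theorem \zit{Int-3} is Bakhtary's theorem \cite{Ba} that a smooth
blow-up has a tilting bundle if the ambient variety and the centre have one.
Like \cite{Ba}, we use the gluing of silting objects due to Liu, Vit\'oria and
Yang \cite{LVY}, and Lemma \zit{Til-1} is a variant for sheaves of
\cite[Theorem 3.1]{Ba}. The semiorthogonal decomposition of a single flip is
taken from \cite{BO} and \cite{BFR}. The model for our fibre products is
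Thaddeus' construction of complete collineations from the quotients of a
Grassmannian \cite{Th2}. The new ingredients are Propositions \zit{Mod-5},
\zit{Til-4} and \zit{Til-5}, together with \S\ref{Uni}.

\neu{Int-5}
The problem from \zit{Int-1} is not settled in general. Our complement
$\overline{\cU}$ is a sheaf, and we do not know whether it can be chosen locally
free. Moreover, the proof of transversality uses that a stable representation
is generated by two vectors. It does not apply to three or more positive
vertices, or to a positive vertex of higher dimension.

All functors below are derived. We write $\cD^{\leq0}$ for the class of
complexes without cohomology sheaves in positive degrees. The relative
Kawamata--Viehweg theorem \cite[Theorem 1-2-3]{KMM} is used in the following
form: if $\tau:W\to X$ is a morphism of projective varieties with $W$ smooth,
and if $L$ is a nef line bundle on $W$ which is big on the generic fibre of
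$W\to\tau(W)$, then $\tau_*(\omega_W\otimes L)$ is a sheaf.

\section{The chain of moduli spaces}\label{Mod}

\neu{Mod-1}
Let $V$ and $V'$ be vector bundles of ranks $a+1$ and $b+1$ on a smooth
projective variety $Z$, with $a\geq b\geq0$. Denote by $\pi:P\to Z$ and
$\pi':P'\to Z$ their bundles of lines. A {\em standard flip} $(X',X)$ of type
$(a,b)$ with {\em centre} $Z$ consists of smooth projective varieties
$X'\supset P'$ and $X\supset P$ with
\[
N_{P/X}=\pi^*V'\otimes\cO(-1),\qquad N_{P'/X'}=\pi'^*V\otimes\cO(-1),
\]
and of a common blow-up $X'\stackrel{g}{\longleftarrow}Y
\stackrel{h}{\longrightarrow}X$ along $P'$ and $P$ whose exceptional divisor is
$E=P'\times_ZP$. The case $b=0$ is the blow-up $X\to X'$ along $Z$.

Consider varieties $X_0,\dots,X_m$ of dimension $n$ such that each
$(X_{i-1},X_i)$ is a standard flip, with data $Z_i,P_i,Y_i,E_i$, and so on. We
put $W_m:=X_m$ and
\[
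W_i:=Y_{i+1}\times_{X_{i+1}}Y_{i+2}\times_{X_{i+2}}\dots\times_{X_{m-1}}Y_m,
\qquad \sigma_i:W_i\to X_i,\quad\tau_i:W_i\to X_m .
\]

\head{Definition}
The chain is {\em transversal} if each scheme $W_i$ is smooth of pure dimension
$n$, and if the inverse images of $E_{i+1},\dots,E_m$ in $W_i$ are smooth
divisors with normal crossings.
\medskip

Outside these divisors, $\sigma_i$ and $\tau_i$ are open embeddings. Hence, for
a transversal chain, $W_i$ is irreducible and both maps are birational.

\neu{Mod-2}
Let $e$ be a dimension vector with $e_p=1$. We denote by $\Fl_p(e)$ the moduli
space of those representations of dimension $e$ which are generated at $p$. The
universal bundle is always normalized by $\cU_p=\cO$. Put
$s_v:=\sum_{t(\alpha)=v}e_{s(\alpha)}$. If $\Fl_p(e)$ is not empty, then the
following facts hold by \cite{Cr}.
\begin{itemize}
\item[(i)] $\Fl_p(e)$ is a tower of Grassmann bundles in which $\cU_v$,
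$v\neq p$, is the tautological quotient of
$\bigoplus_{t(\alpha)=v}\cU_{s(\alpha)}$. In particular, each $\cU_v$ is
globally generated.
\item[(ii)] The direct sum of the bundles $\bigotimes_{v\neq p}
S^{\lambda_v}\cU_v$, where $\lambda_v$ runs through the Young diagrams with at
most $e_v$ rows and at most $s_v-e_v$ columns, is a tilting bundle.
\end{itemize}
If $s_v=e_v$, then $\cU_v=\bigoplus_{t(\alpha)=v}\cU_{s(\alpha)}$. Thus, in all
cases, $\cU_v$ is a direct sum of bundles from the list in (ii).

\neu{Mod-3}
Let $Q,d,p,q$ be as in Theorem \zit{Int-2}. We choose a general rational weight
$\theta$ close to $\theta^c$ with $\theta_v<0$ for $v\neq p,q$. More precisely,
$\theta$ takes pairwise different, non-zero values on the dimension vectors
$0<e<d$, and $\theta(e)$ has the sign of $\theta^c(e)$ whenever the latter is
not zero. Since $\theta^c$ is in general position, both weights have the same
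stable representations. For $t\geq0$ we set
\[
\theta^t(e):=\theta(e)+t\,(e_p-e_q)
\]
and denote the corresponding moduli space by $\cM^t$; thus $\cM^0=\cM$. We call
$t$ a {\em wall} if some $\theta^t$-semistable representation is not stable.
Stability changes only at walls.

\head{Lemma}
{\em Each $\theta^t$-semistable representation is generated at $p$ and $q$.
If $t$ is a wall, then $t=\theta(e)>0$ for a unique $e\leq d$ with $e_p=0$ and
$e_q=1$. The non-stable points of $\cM^t$ are the sums $A\oplus B$ with
\[
(A,B)\in Z:=\Fl_p(d-e)\times\Fl_q(e).
\]
The numbers $a+1:=\dim\Ext^1(B,A)$ and $b+1:=\dim\Ext^1(A,B)$ are constant on
$Z$, and $a\geq b$.}

\head{Proof}
Let $0<e<d$. Then $\theta^t(e)<0$ if $e_p=e_q=0$, and $\theta^t(e)>0$ if
$e_p=e_q=1$. The second inequality gives the first claim. Both together show
that a strictly semistable representation has exactly two stable factors $A$
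and $B$, with $A_p\neq0$ and $B_q\neq0$. For $e=\dim B$ we obtain
$t=\theta(e)$.

Now let $B$ be any representation of dimension $e$. A proper non-zero
subrepresentation has negative weight if it does not contain $B_q$, and
positive weight if it does. Hence $B$ is stable if and only if it is generated
at $q$. The same argument applies to $A$ and $p$. Finally,
$\Hom(A,B)=\Hom(B,A)=0$, so that
\[
a+1=-\langle e,d-e\rangle,\qquad b+1=-\langle d-e,e\rangle,\qquad
a-b=\theta^c(e).
\]
The last number is non-negative because $\theta(e)>0$.
\qed

\neu{Mod-4}
{\bf Proposition:}
{\em The non-empty spaces $\cM^t$ between the walls, ordered by decreasing $t$,
form a chain of standard flips $X_0,\dots,X_m=\cM$. The variety $X_0$ and all
centres have tilting bundles. If $b\geq0$ at every wall, then
$X_0=\Fl_p(d)$.}

\head{Proof}
Let $t$ be a wall, and put $X:=\cM^{t-\varepsilon}$ and
$X':=\cM^{t+\varepsilon}$. The representations which are stable on one side only
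are the non-split extensions
\[
0\to A\to x\to B\to0\quad\mbox{in }X,\qquad\qquad
0\to B\to x'\to A\to0\quad\mbox{in }X'.
\]
Call their loci $P$ and $P'$. The stabilizer of $A\oplus B$ in
$\prod_{v\neq p}\mathrm{GL}(d_v)$ is $k^*$. On the normal space
$\Ext^1(A\oplus B,A\oplus B)$ to the orbit, its only non-zero weights are $1$ on
$\Ext^1(A,B)$ and $-1$ on $\Ext^1(B,A)$. In this situation,
\cite[Theorem 4.8]{Th1} says that $P$ and $P'$ are projective bundles over $Z$
with normal bundles as in \zit{Mod-1}, and that both blow-ups equal
$X'\times_{\cM^t}X$. If $X$ and $X'$ are both non-empty, then their open sets of
stable representations meet. Hence $P\neq X$, i.e.\ $b\geq0$, and $(X',X)$ is a
standard flip.

The $t$ with $\cM^t\neq\emptyset$ are those for which a general representation
is semistable, so they form a closed interval. If it is bounded, then its right
end is a wall with $X'=\emptyset$. Here $b=-1$, and $X_0=P$ is a projective
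bundle over $Z$. If it is unbounded, then $X_0=\Fl_p(d)$, since $\theta^t$ is
negative at all vertices except $p$ for $t\gg0$.

By \zit{Mod-2}, $\Fl_p(d)$ and all the products $Z$ have tilting bundles. If
$T_Z$ is one on $Z$ and $L$ is sufficiently ample, then
$\bigoplus_{j=0}^a\pi^*(T_Z\otimes L^j)\otimes\cO(j)$ is one on $P$, by the
projective bundle formula \cite{Or} and Serre vanishing.
\qed

\neu{Mod-5}
{\bf Proposition:}
{\em The chain $X_0,\dots,X_m$ is transversal.}

\head{Proof}
Fix a point $(x_i,\dots,x_m)$ of $W_i$. If $(x_{j-1},x_j)\notin E_j$, then
$x_{j-1}\cong x_j$, and near this point $Y_j$ is the graph of the natural
identification of the two moduli spaces. We may therefore omit these steps and
number the remaining ones by $1,\dots,l$. This leaves representations
$y_0,\dots,y_l$ and exact sequences
\[
0\to B_j\to y_{j-1}\to A_j\to0,\qquad 0\to A_j\to y_j\to B_j\to0
\qquad(j=1,\dots,l).
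\]
There is nothing to prove for $l\leq1$. Let $T_j$ be the tangent space of the
moduli space at $y_j$. It is enough to show that
\[
\bigoplus_{j=1}^{l}T_{(y_{j-1},y_j)}E_j\longrightarrow\bigoplus_{j=1}^{l-1}T_j,
\qquad(\xi_j)\longmapsto\big(dh_j(\xi_j)-dg_{j+1}(\xi_{j+1})\big)
\tag{$*$}
\]
is surjective. Indeed, then both $\prod Y_j$ and $\prod E_j$ are transversal to
the diagonals defining the fibre product. Hence $W_i$ is smooth of dimension
$ln-(l-1)n=n$ at our point, and the $l$ equations of the $E_j$ cut out a smooth
subscheme of codimension $l$.

First, we realize all $y_j$ on the same vector spaces. Let $1\leq j<l$. Inside
$y_j$, the subrepresentations $A_j$ and $B_{j+1}$ are those generated at $p$ and
at $q$. By Lemma \zit{Mod-3}, their sum is $y_j$. Thus the induced maps
$A_j\to A_{j+1}$ and $B_{j+1}\to B_j$ are surjective, and both have kernel
$C_j:=A_j\cap B_{j+1}$. Put $C_0:=B_1$ and $C_l:=A_l$. Splitting these
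surjections at each vertex gives identifications of graded vector spaces
\[
B_j=C_0\oplus\dots\oplus C_{j-1},\qquad A_j=C_j\oplus\dots\oplus C_l .
\]
They identify $y_j=A_j+B_{j+1}$ with $C:=C_0\oplus\dots\oplus C_l$. For $y_0$
and $y_l$ we do the same by splitting their exact sequences. All maps in the
sequences above are now the obvious inclusions and projections.

Let $R$ be the vector space of all representations of $Q$ on $C$. Denote by
$L_j\subset R\times R$ the linear space of those pairs $(r',r)$ for which $r'$
preserves $B_j$, $r$ preserves $A_j$, and both have the same diagonal blocks
with respect to $C=B_j\oplus A_j$. A neighbourhood of $(y_{j-1},y_j)$ in $L_j$
maps to $E_j$, and the differentials $R\to T_j$ of the quotient maps are
surjective. So $(*)$ is surjective as soon as
\[
\bigoplus_{j=1}^lL_j\longrightarrow R^{\,l-1},\qquad
(r'_j,r_j)_j\longmapsto(r_j-r'_{j+1})_j
\]
is. This map splits into its parts for the blocks
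$\Hom\big((C_u)_{s(\alpha)},(C_w)_{t(\alpha)}\big)$, and we solve
$r_j-r'_{j+1}=\eta_j$ in each block separately.

If $u\leq w$, then the block of $r_j$ is unrestricted for every $j$, and it
determines that of $r'_j$: the latter is zero for $u<j\leq w$ and equals the
former otherwise. We start with $r_l=0$ and solve by descending induction. If
$u>w$, then the block of $r'_j$ is unrestricted for every $j$ and determines
that of $r_j$. We start with $r'_1=0$ and solve by ascending induction.
\qed

\neu{Mod-6}
{\bf Example:}
1) Let $p$ and $q$ be sources, and let all other vertices be sinks. Then $\cM$
is a quotient of a product of Grassmannians by $k^*$. Part (1) of Theorem
\zit{Int-2} applies whenever $\theta^c$ is in general position.

2) Let $N\geq3$ be odd. Take two arrows from $p$ to $q$, and $N$ further
vertices, each receiving one arrow from $p$ and one from $q$. For
$d=(1,\dots,1)$ we have $\theta^c=(N+2,N-2,-2,\dots,-2)$, and $\cM$ is a toric
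Fano variety of dimension and Picard number $N+1$. The chain contains one flip
of type $(N-j-1,j+1)$ for each set of $j\leq(N-3)/2$ sinks. Both parts of the
theorem apply.

\section{Tilting sheaves and flips}\label{Til}

\neu{Til-1}
Let $X$ be a smooth projective variety. We denote by $\Dtf\subset\cD(X)$ the
class of complexes $G$ such that $\cH^j(G)=0$ for $j<0$ and $\cH^0(G)$ is
torsion free. It is closed under extensions and under the shift $[-1]$. Its
intersection with $\cD^{\leq0}$ consists of the torsion free sheaves.

\head{Lemma}
{\em Let $T$ be a torsion free sheaf without higher self-extensions. Let
$C\to S\to F$ be an exact triangle with $C$ in the thick subcategory generated
by $T$. Assume that
\[
\Ext^*(S,T)=0,\quad\Ext^*(T,F)=0,\quad\Ext^{>0}(S,S)=0,\quad S\in\Dtf,\quad
F\in\cD^{\leq0}.
\]
Then there is a torsion free sheaf $T'$ such that $T\oplus T'$ has no higher
self-extensions and generates the same subcategory as $T\oplus S$.}

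\head{Proof}
Represent $C$ by a bounded complex with terms in $\add T$. Let $C_+$ be the
subcomplex of terms in degrees $\geq1$, and put $C_-:=C/C_+$. The cone $T'$ of
$C_+\to S$ sits in exact triangles
\[
S\to T'\to C_+[1],\qquad\qquad C_-\to T'\to F .
\]
The first one proves the claim about generation and shows $T'\in\Dtf$. The
second one shows $T'\in\cD^{\leq0}$. For $l>0$, the group $\Ext^l(G,H)$ vanishes
whenever $G\in\{T,S,C_+[1]\}$ and $H\in\{T,C_-,F\}$; for $(G,H)=(S,F)$ use
$\Ext^l(S,F)=\Ext^l(S,S)$. Applying the first triangle to the source and the
second one to the target, we get $\Ext^l(T\oplus T',T\oplus T')=0$.
\qed

\neu{Til-2}
The next standard fact allows us to pass between points and positive bundles.

\head{Lemma}
{\em Let $\Theta:\cD(Z)\to\cD(X)$ be a Fourier--Mukai functor between smooth
projective varieties, with kernel $\cK$. Let $G\neq0$ be a vector bundle and $L$
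an ample line bundle on $Z$. Then the following are equivalent:
(a) $\cK\in\cD^{\leq0}$;
(b) $\Theta(\cO_z)\in\cD^{\leq0}$ for all $z\in Z$;
(c) $\Theta(G\otimes L^N)\in\cD^{\leq0}$ for all $N\gg0$.}

\head{Proof}
Since $\Theta(\cO_z)$ is the derived restriction of $\cK$ to $\{z\}\times X$,
conditions (a) and (b) are equivalent by Nakayama's lemma. For $N\gg0$, Serre's
theorems show that $\cH^j\Theta(G\otimes L^N)$ is the direct image of
$\cH^j(\cK)\otimes G\otimes L^N$, and that it vanishes only if $\cH^j(\cK)$
does.
\qed

\neu{Til-3}
Let $(X',X)$ be a standard flip of type $(a,b)$, and denote by $i:P\to X$ the
embedding. Put $\iota_l(G):=i_*(\pi^*G\otimes\cO(l))$ for $G\in\cD(Z)$. By
\cite{BO} and \cite[Theorem A and the subsequent remark]{BFR}, or by \cite{Or}
if $b=0$, there are semiorthogonal decompositions
\[
\cD(X)=\big\langle\iota_{b-a}\cD(Z),\dots,\iota_{-1}\cD(Z),\,h_*g^*\cD(X')
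\big\rangle
=\big\langle h_*g^*\cD(X'),\,\iota_0\cD(Z),\dots,\iota_{a-b-1}\cD(Z)\big\rangle,
\]
in which all functors are fully faithful. We will use the dual embedding
\[
\Phi(G):=h_*(g^*G\otimes\omega_{Y/X})=(h_*g^*G^\vee)^\vee,\qquad
\omega_{Y/X}=\cO(bE).
\]
Since $\iota_l(G)^\vee=\iota_{-l-b-1}(G^\vee\otimes\det V')[-b-1]$, dualizing
yields
\[
\cD(X)=\big\langle\Phi\cD(X'),\,S_0\cD(Z),\dots,S_{a-b-1}\cD(Z)\big\rangle
=\big\langle\iota_{-a}\cD(Z),\dots,\iota_{-b-1}\cD(Z),\,\Phi\cD(X')\big\rangle,
\]
where
\[
S_r(G):=\iota_{r-b}(G)[-b-1].
\]
If $G$ is a vector bundle, then $S_r(G)$ is represented by a complex of vector
bundles in degrees $0,\dots,b+1$, because $P$ is smooth of codimension $b+1$.

For $0\leq r\leq a-b$ let $\cC_r:=\langle\Phi\cD(X'),S_0\cD(Z),\dots,
S_{r-1}\cD(Z)\rangle$. For $r<a-b$ we define $F_r(G)$ by the exact triangle
\[
C\to S_r(G)\to F_r(G),\qquad C\in\cC_r,\quad F_r(G)\in\cC_r^\perp .
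\]
Then $F_r:\cD(Z)\to\cD(X)$ is a Fourier--Mukai functor, since the projections of
a semiorthogonal decomposition are of this type \cite[Theorem 7.1]{Ku}.

\neu{Til-4}
{\bf Proposition:}
{\em Let $z\in Z$ and $P_z:=\pi^{-1}(z)\cong\PP^a$. Then $F_r(\cO_z)$ is an
iterated extension of objects $\cO_{P_z}(l)[j]$ with $l\geq-b$ and $j\geq0$.}

\head{Proof}
Denote by $S_r^!$ the right adjoint of $S_r$. Any $M\in\cC_r^\perp$ has a
filtration whose factors are $F_u(S^!_uM)$ for $u=r,\dots,a-b-1$, starting with
a map $F_r(S_r^!M)\to M$. To see this, note that $S_r(S_r^!M)\to M$ factors
through $F_r(S_r^!M)$. The resulting cone lies in $\cC_{r+1}^\perp$, and it has
the same image as $M$ under $S_u^!$ for $u>r$.

We put $s:=r+b+1\leq a$ and apply this to
\[
M:=\Omega^s_{P_z}(s-b)[s]\in\cD(X).
\]
The Koszul complex resolves $\Omega^s_{P_z}(s-b)$ from the left by sums of
$\cO_{P_z}(l)$ with $r-a\leq l\leq-b-1$. By \zit{Til-3}, this shows
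$M\in\cC_0^\perp$. It resolves the same sheaf from the right by sums of
$\cO_{P_z}(-b),\dots,\cO_{P_z}(s-b)$, placed in degrees $0,\dots,s$. Hence $M$
itself is an iterated extension of the required kind.

Now $S_u^!M=\pi_*\big(i^!M\otimes\cO(b-u)\big)[b+1]$. For a sheaf $H$ on $P$,
the $j$-th cohomology sheaf of $i^!i_*H$ is $H\otimes\Lambda^jN_{P/X}$. Thus
$S_u^!M$ is filtered by the objects
\[
R\Gamma\big(\PP^a,\Omega^s(s-u-j)\big)[s]\otimes\Lambda^jV'_z\otimes
\cO_z[b+1-j],\qquad j=0,\dots,b+1 .
\]
Here $0\leq u+j\leq a$. By Bott's formula, the first factor is $k$ if $u+j=s$,
and it is zero otherwise. Therefore
\[
S_u^!M=\Lambda^{b+1+r-u}V'_z\otimes\cO_z[u-r].
\]
This vanishes for $u<r$, so that $M\in\cC_r^\perp$, and it equals $\cO_z$ for
$u=r$. We obtain an exact triangle $M'[-1]\to F_r(\cO_z)\to M$ in which $M'[-1]$
is an iterated extension of objects $F_u(\cO_z)[u-r-1]$ with $u>r$. The claim
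follows by descending induction on $r$.
\qed

\neu{Til-5}
Let $X_0,\dots,X_m$ be a transversal chain, with functors
$\Phi_i:\cD(X_{i-1})\to\cD(X_i)$ as in \zit{Til-3}. We set
\[
\Psi_i:=\Phi_m\circ\dots\circ\Phi_{i+1}:\ \cD(X_i)\longrightarrow\cD(X_m).
\]

\head{Proposition}
{\em
\begin{itemize}
\item[(1)] $\Psi_i(G)=\tau_{i*}(\sigma_i^*G\otimes\omega_{W_i/X_m})$. In
particular, $\Psi_i$ maps vector bundles into $\Dtf$.
\item[(2)] Let $i\geq1$, let the $i$-th flip have type $(a,b)$, and let
$P_z\subset P_i$ be a fibre. Then $\Psi_i(\cO_{P_z}(l))\in\cD^{\leq0}$ for all
$l\geq-b$.
\end{itemize}}

\head{Proof}
(1) In $W_{i-1}=Y_i\times_{X_i}W_i$, all four varieties are smooth of dimension
$n$. Hence the local equations of the diagonal of $X_i$ pull back to a regular
sequence on $Y_i\times W_i$. It follows that the square is Tor-independent and
that $\omega_{W_{i-1}/W_i}$ is the pull-back of $\omega_{Y_i/X_i}$. Base change
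and the projection formula give the first claim by descending induction on $i$.
The second one holds because $W_i$ is irreducible and $\tau_i$ is dominant.

(2) We drop the index $i$ where possible and put
$\widetilde P:=\sigma^{-1}(P)\subset W_i$. The inverse image of $E_i$ in
$W_{i-1}$ is a $\PP^b$-bundle over $\widetilde P$. By transversality,
$\widetilde P$ is therefore smooth of codimension $b+1$, and none of its
components lies in the inverse image of an $E_j$ with $j>i$. Consequently,
$\sigma$ is Tor-independent of $P\subset X_i$, the normal bundle of
$\widetilde P$ is $\sigma^*N_{P/X_i}$, and $\tau$ maps each component of
$\widetilde P$ birationally onto its image. For an ample line bundle $L$ on $Z$,
part (1) and the adjunction formula give
\[
\Psi_i\,\iota_l(L^N)=\omega_{X_m}^{-1}\otimes\tau_*\Big(\omega_{\widetilde P}
\otimes\sigma^*\big(\cO(l+b+1)\otimes\pi^*(L^N\otimes\det V'^{\vee})\big)\Big).
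\]
The line bundle pulled back from $P$ is nef for $N\gg0$. So the right hand side
is a sheaf by Kawamata--Viehweg vanishing. Now Lemma \zit{Til-2}, applied to
$\Psi_i\iota_l$, shows that $\Psi_i\iota_l(\cO_z)\in\cD^{\leq0}$.
\qed

\neu{Til-6}
We can now prove a more precise form of Theorem \zit{Int-3}.

\head{Theorem}
{\em Let $X_0,\dots,X_m$ be a transversal chain of standard flips whose centres
have tilting bundles, and let $T_0$ be a tilting bundle on $X_0$. If
$\Psi_0(T_0)$ is a sheaf, then it is a direct summand of a torsion free tilting
sheaf on $X_m$. This condition is satisfied after twisting $T_0$ by a high power
of an ample line bundle.}

\head{Proof}
If $H$ is ample on $X_0$, then $\Psi_0(H^N)$ is a sheaf for $N\geq0$, by
Proposition \zit{Til-5}(1) and Kawamata--Viehweg vanishing. Lemma \zit{Til-2}
gives $\Psi_0(T_0\otimes H^N)\in\cD^{\leq0}$ for $N\gg0$. This object also lies
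in $\Dtf$, which proves the last claim.

By \zit{Til-3}, the category $\cD(X_m)$ has a semiorthogonal decomposition
starting with $\Psi_0\cD(X_0)$. The further components are $\Psi_iS_r\cD(Z_i)$,
ordered lexicographically by $(i,r)$, where $S_r$ belongs to the $i$-th flip.
The torsion free sheaf $\Psi_0(T_0)$ generates the first component and has no
higher self-extensions. Assume that it has been enlarged to a torsion free sheaf
$T$ without higher self-extensions which generates $\Psi_i\cC_r$. Choose a
tilting bundle $T_Z$ and an ample line bundle $L$ on $Z_i$, and put
\[
G:=T_Z\otimes L^N,\qquad S:=\Psi_iS_r(G),\qquad F:=\Psi_iF_r(G).
\]
As $\Psi_i$ and $S_r$ are fully faithful, the three $\Ext$-conditions of Lemma
\zit{Til-1} hold. Since $S_r(G)$ is a complex of vector bundles in non-negative
degrees, Proposition \zit{Til-5}(1) gives $S\in\Dtf$. Propositions \zit{Til-4}
and \zit{Til-5}(2) give $\Psi_iF_r(\cO_z)\in\cD^{\leq0}$ for all $z\in Z_i$.
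Hence $F\in\cD^{\leq0}$ for $N\gg0$, by Lemma \zit{Til-2}.

Thus Lemma \zit{Til-1} enlarges $T$ to a torsion free sheaf without higher
self-extensions which generates $\Psi_i\cC_{r+1}$. After finitely many steps we
reach $\cD(X_m)$.
\qed

\section{The universal bundle as a direct summand}\label{Uni}

\neu{Uni-1}
We return to the chain of \zit{Mod-4}. Until \zit{Uni-3} we assume the
additional conditions of Theorem \zit{Int-2}(2). The universal bundle on each
$X_i$ is denoted by $\cU$, and we put
\[
D:=\bigotimes_v(\det\cU_v)^{d_v-1}.
\]
The twist by $D$ will be positive enough for the vanishing theorem in
\zit{Uni-3}. The following estimate shows that it is still small compared with
each flip.

\head{Lemma}
{\em Consider a wall with dimension vector $e$ as in \zit{Mod-3}, and put
$w:=\sum_ve_v(d_v-1)$. Then $b\geq w+1$. In particular, $X_0=\Fl_p(d)$.}

\head{Proof}
We have
\[
b+1=-\langle d-e,e\rangle=\sum_ve_vr_v,\qquad
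r_v:=\sum_{t(\alpha)=v}\dim A_{s(\alpha)}-\dim A_v .
\]
If $e_v>0$, then $\dim A_v\leq d_v-1$, and the arrows from $p$ to $v$ give
$r_v\geq(2d_v-2)-(d_v-1)=d_v-1$. Moreover, $B$ is generated at $q$ and $Q$ has
no oriented cycles. So $B$ vanishes at the sources of all arrows ending at $q$,
and $r_q=\sum_{t(\alpha)=q}d_{s(\alpha)}\geq2$. Since $e_q=d_q=1$, we obtain
$b+1\geq w+2$. The last claim follows from Proposition \zit{Mod-4}.
\qed

\neu{Uni-2}
{\bf Proposition:}
{\em For each flip $(X',X)$ of the chain and each vertex $v$, we have
$\Phi(\cU_v\otimes D)\cong\cU_v\otimes D$.}

\head{Proof}
On the fibre $P'_z=\PP(\Ext^1(A,B))\cong\PP^b$, the universal family is an
extension
\[
0\to B\otimes\cO(1)\to\cU|_{P'_z}\to A\otimes\cO\to0 .
\]
In particular, $\cU_q$ has degree one on $P'_z$. The line bundles $g^*\cU_q$ and
$h^*\cU_q$ agree outside $E$. Comparing their degrees on the fibres of $h$ shows
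$g^*\cU_q=h^*\cU_q(-E)$. Hence
\[
\Phi(\cU_q^j)=\cU_q^j\otimes h_*\cO\big((b-j)E\big)=\cU_q^j
\qquad\mbox{for }0\leq j\leq b .
\]

The restriction of $G:=\cU_v\otimes D$ to $P'_z$ is a sum of copies of $\cO(w)$
and $\cO(w+1)$. Let $G'$ be the corresponding sum of copies of $\cU_q^w$ and
$\cU_q^{w+1}$. By Lemma \zit{Uni-1}, $\Phi(G')$ is a vector bundle. The conormal
bundle of $P'_z$ in $X'$ is filtered by copies of $\cO$ and $\cO(1)$, and
$H^1(\PP^b,\cO(j))=0$ for $j\geq-1$. So an isomorphism $G'\cong G$ on $P'_z$
extends to all infinitesimal neighbourhoods. By the theorem on formal functions,
$G$ and $G'$ become isomorphic after base change to the completed local ring of
$\cM^t$ at $z$, where $t$ denotes the wall.

The functor $\Phi$ commutes with this flat base change. Thus $\Phi(G)$ is a
vector bundle near $P$. Outside $P$ it agrees with $\cU_v\otimes D$. Since $P$
has codimension $b+1\geq2$, the two bundles are isomorphic.
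\qed

\neu{Uni-3}
Let $T_0$ be the tilting bundle \zit{Mod-2}(ii) on $X_0=\Fl_p(d)$, twisted by
$D$. The next argument is the usual flag bundle proof of vanishing for Schur
powers twisted by the determinant, cf.\ \cite{De}.

\head{Proposition}
{\em The object $\Psi_0(T_0)$ is a sheaf.}

\head{Proof}
Let $\varphi:\widehat W\to W_0$ be the fibre product of the bundles of complete
flags of quotients of all $\sigma_0^*\cU_v$, $v\neq p$. A family $\mu=(\mu_v)$
with $\mu_v\in\mathbb{Z}^{d_v}$ defines a line bundle $L^\mu$ on $\widehat W$,
and $\varphi_*L^\mu=\sigma_0^*\bigotimes_vS^{\mu_v}\cU_v$ if all $\mu_v$ are
weakly decreasing. The relative canonical bundle corresponds to
$\mu_v=(1-d_v,3-d_v,\dots,d_v-1)$. Therefore
\[
\sigma_0^*\Big(D\otimes\bigotimes_vS^{\lambda_v}\cU_v\Big)
=\varphi_*\big(\omega_{\widehat W/W_0}\otimes L^\mu\big)
\quad\mbox{with}\quad\mu_v=\lambda_v+(2d_v-2,\,2d_v-4,\dots,0).
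\]
These $\mu_v$ are strictly decreasing and non-negative. So $L^\mu$ is
$\varphi$-ample, and it is a product of determinants of quotient bundles of the
globally generated bundles $\varphi^*\sigma_0^*\cU_v$. Thus $L^\mu$ is nef.
Since $\tau_0$ is birational, it is also big on the generic fibre of
$\tau_0\varphi$. The claim follows from Proposition \zit{Til-5}(1) and
Kawamata--Viehweg vanishing for $\tau_0\varphi$.
\qed

\neu{Uni-4}
{\bf Proof of Theorem \zit{Int-2}:}
Part (1) follows from Propositions \zit{Mod-4} and \zit{Mod-5} together with
Theorem \zit{Til-6}.

For part (2), Proposition \zit{Uni-3} and Theorem \zit{Til-6} give a torsion
free tilting sheaf $T$ on $\cM$ having $\Psi_0(T_0)$ as a direct summand. On
$X_0$, the bundle $\cU\otimes D$ lies in $\add T_0$ by \zit{Mod-2}. By
Proposition \zit{Uni-2}, its image under $\Psi_0$ is the bundle $\cU\otimes D$
on $\cM$. Hence $\cU$ lies in $\add(T\otimes D^{-1})$, and we may take
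$\overline{\cU}:=T\otimes D^{-1}$.
\qed

\end{document}
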